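\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title{Invariant norms for mixed switching systems:\\ a short proof of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chitour, Guglielmi, Protasov, and Sigalotti on
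extremal and invariant norms for mixed (discrete-continuous) linear switching systems.
A supremum over trajectories, taken with a tent-shaped exponential weight, produces a
nonzero invariant seminorm, even when the system is reducible or defective. The
equivalence of asymptotic and exponential stability and the existence of invariant norms
then take a few lines each. The argument also covers mixed systems on graphs. One
converse implication in the original statement is false without a further hypothesis;
we give counterexamples and prove the corrected version.
\end{abstract}

\section{Introduction}

The growth of a linear switching system can be read off from a suitable norm. This idea
goes back to Rota and Strang~\cite{RS} in discrete time and to Molchanov and
Pyatnitskiy~\cite{MP} in continuous time. Barabanov~\cite{B1,B2} showed that an
irreducible system has an \emph{invariant} norm, in which no trajectory exceeds the
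maximal growth rate and some trajectory from every point realizes it exactly. Versions
of his theorem are known for systems on graphs~\cite{CGP} and for systems with
restricted switching intervals~\cite{PK,W2}. In order to treat mode-dependent dwell
times, Chitour, Guglielmi, Protasov, and Sigalotti~\cite{CGPS} introduced \emph{mixed
systems}, in which continuous-time evolution is interrupted by jumps of prescribed
duration. Their main theorem \cite[Theorem~3.10]{CGPS} provides Lyapunov, extremal, and
invariant norms for such systems. (Numbers refer to the 2019 arXiv version.)

The proof in~\cite{CGPS} has several stages. Trajectories are interpolated across the
jumps, and a compactness theorem is proved for them and for their varying time domains.
Together with an infinite-time relaxation theorem~\cite{ISW}, this shows that asymptotic
stability is exponential. A covering argument shows that irreducible systems are
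non-defective. An upper limit of the resulting extremal norm is then shown not to vanish,
and a last compactness argument gives the extremal trajectories. The order
``non-defectiveness first, a nonvanishing limit afterwards'' is the classical one. It
appears in Wirth's proof~\cite{W1}, in Breuillard's concise account of the discrete-time
case~\cite{Br}, where Burnside's theorem gives the first half, and in the recent study
of weighted systems with unbounded durations in~\cite{CDHMS}.

In this paper we replace these stages by one construction, Lemma~\ref{l.key}. It gives
an invariant \emph{seminorm} and assumes no irreducibility, non-defectiveness,
closedness, or convexity. For this reason it can be used twice: once to show that
asymptotic stability is exponential, and once to obtain the invariant norm. We need no
interpolation, no topology on time domains, no relaxation theorem, and no separate proof
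of non-defectiveness. The outside tools in the proof are the Arzel\`a--Ascoli theorem,
Gronwall's inequality, and weak compactness in $L^2$.

The weight used in Lemma~\ref{l.key} is borrowed from nonlinear spectral theory.
M\"uller and Peperko \cite[Section~3]{MuP} use weights $(1+\eps)^{-|k-m|}$ to build
approximate eigenvectors of maps that preserve suprema, and for discrete-time systems
with unit durations the lemma can be deduced from their theorem. They treat bounded and
unbounded orbits separately, whereas here one formula serves for both. An eigenvalue
problem also underlies the proof of Barabanov's theorem by Barnsley and Vince~\cite{BV}.
The supremum norm~\eqref{eq.RS} below is of Rota--Strang type, and the use of
irreducibility to turn a seminorm into a norm is standard.

Section~\ref{s.mixed} contains the theorem and its proof. Every assertion of
\cite[Theorem~3.10]{CGPS} is obtained under its original hypotheses, with one necessary
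exception. It is stated there that a norm decreasing strictly along all trajectories
forces a negative Lyapunov exponent. This is false in general
(Examples~\ref{ex.1} and~\ref{ex.2}), and we prove it when the set of continuous modes
is compact and convex. Section~\ref{s.graph} deals with systems on graphs, and
Section~\ref{s.dwell} with guaranteed dwell times.

\section{Mixed (discrete-continuous) systems}\label{s.mixed}

\subsection{Definitions and the invariant seminorm}

Let $\cA=\{A_1,\dots,A_m\}$ be a finite family of real $d\times d$ matrices with
positive weights $\balpha=\{\alpha_1,\dots,\alpha_m\}$, and let $\cB$ be a bounded set
of real $d\times d$ matrices. One of $\cA$, $\cB$ may be empty. We write $|\cdot|$ for
the Euclidean norm and for the operator norm it induces.

\begin{defi}
A \emph{switching law} of the \emph{mixed system} $(\cA,\balpha,\cB)$ is given by two
pieces of data. The first is a finite, infinite, or empty sequence of intervals
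$(a_i,b_i)\subset\re_+$ with $b_i\le a_{i+1}$, each carrying a matrix $A(i)\in\cA$ of
weight $b_i-a_i$. The second is a measurable $\cB$-valued function $B$, defined almost
everywhere on the \emph{active domain} $\cT=\re_+\setminus\bigcup_i(a_i,b_i)$.
A \emph{trajectory} is a solution $x:\cT\to\re^d$ of
\[
\dot x(t)=B(t)x(t)\quad\text{on }\cT,\qquad x(b_i)=A(i)x(a_i).
\]
The system is \emph{asymptotically stable} if all trajectories tend to zero. Its
\emph{Lyapunov exponent} is
\[
\sigma=\sup_{x(\cdot)}\ \limsup_{t\to\infty,\ t\in\cT}\frac{\ln|x(t)|}{t}.
\]
\end{defi}

Let $\cS_t$ be the set of transition matrices $x(0)\mapsto x(t)$ of all switching laws
whose active domain contains $t$. Laws can be cut and concatenated at active times.
Hence $\cS_0=\{I\}$ and $\cS_t\cS_s\subset\cS_{t+s}$, and along any trajectory
$x(t)\in\cS_{t-s}\,x(s)$ for $s\le t$ in $\cT$. If $c\ge0$ bounds all the numbers $|B|$,
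$B\in\cB$, and $\alpha_j^{-1}\ln|A_j|$, then $|M|\le e^{ct}$ for $M\in\cS_t$. So the
\emph{uniform exponent}
\[
\hat\sigma=\inf\Bigl\{\mu\in\re\ \Bigm|\
\sup_{t\ge0,\ M\in\cS_t}e^{-\mu t}|M|<\infty\Bigr\}
\]
satisfies $\sigma\le\hat\sigma\le c$. Replacing $A_j$ by $e^{-\lambda\alpha_j}A_j$ and
$\cB$ by $\cB-\lambda I$ multiplies all trajectories by $e^{-\lambda t}$ and lowers
both exponents by $\lambda$. We call this a \emph{shift}.

A \emph{step} is either a continuous-time evolution of duration $1$, or a
continuous-time evolution of duration in $[0,1]$ followed by one jump. The durations of
steps are bounded away from zero and are at most $h=1+\max_j\alpha_j$ (with $h=1$ if
$\cA=\emptyset$). Every switching law is an infinite concatenation of steps, and every
such concatenation is a switching law. Let $\cK$ be the set of transition matrices of
steps; it is bounded. Splitting off the first step, we see that
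\begin{equation}\label{eq.split}
M\in\cS_t,\ t>h\quad\Longrightarrow\quad
M=NK\ \text{ with }K\in\cK,\ N\in\cS_{t-s},\ 0<s\le h.
\end{equation}

The whole proof rests on the next lemma.

\begin{lemma}\label{l.key}
If $\hat\sigma=0$, then there is a seminorm $w\not\equiv0$ on $\re^d$, with
$w\le|\cdot|$, such that for all $x\in\re^d$, $s\ge0$, and $M\in\cS_s$,
\begin{equation}\label{eq.w}
w(Mx)\ \le\ w(x)\ =\ \sup_{K\in\cK}w(Kx).
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $n\ge1$. Since $\hat\sigma>-1/n$, there are $T\ge0$ and $M_0\in\cS_T$
with $e^{T/n}|M_0|\ge n$. Put
\[
\theta(t)=\exp\frac{T-|t-T|}{n},\qquad
p_n(x)=\sup_{t\ge0,\ M\in\cS_t}\theta(t)\,|Mx|,\qquad
c_n=\max_{|x|=1}p_n(x).
\]
Since $\theta(t)\le e^{(2T-t)/n}$ and $\hat\sigma<1/n$, the seminorm $p_n$ is finite.
The term $t=T$, $M=M_0$ gives $c_n\ge n$.

The function $\ln\theta$ is $(1/n)$-Lipschitz and vanishes at $0$. For $M\in\cS_s$ and
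$N\in\cS_t$ we have $NM\in\cS_{t+s}$ and $\theta(t)\le e^{s/n}\theta(t+s)$. Therefore
\begin{equation}\label{eq.upper}
p_n(Mx)\le e^{s/n}p_n(x),\qquad M\in\cS_s.
\end{equation}
Next we bound each term $\theta(t)|Mx|$ in the definition of $p_n(x)$. If $t\le h$, it
is at most $e^{(1+c)h}|x|$. If $t>h$, then by~\eqref{eq.split} it is at most
$e^{h/n}\theta(t-s)|NKx|\le e^{h/n}p_n(Kx)$. Therefore
\begin{equation}\label{eq.lower}
p_n(x)\le e^{(1+c)h}|x|+e^{h/n}\sup_{K\in\cK}p_n(Kx).
\end{equation}

The seminorms $p_n/c_n$ are $1$-Lipschitz. By the Arzel\`a--Ascoli theorem, a
subsequence converges uniformly on bounded sets to a seminorm $w$ with
$\max_{|x|=1}w(x)=1$. Divide \eqref{eq.upper} and~\eqref{eq.lower} by $c_n\to\infty$
and pass to the limit, recalling that $\cK$ is bounded. This gives $w(Mx)\le w(x)$ and
$w(x)\le\sup_{K\in\cK}w(Kx)$. The first inequality, applied to steps, turns the second
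into an equality.
\end{proof}

As a first consequence we obtain the Fenichel-type statement \cite[Lemma~3.6]{CGPS}.

\begin{lemma}\label{l.fen}
Every mixed system satisfies $\sigma=\hat\sigma$. It is asymptotically stable if and
only if $\sigma<0$.
\end{lemma}

\begin{proof}
Both claims are clear if $\hat\sigma=-\infty$. Otherwise, apply Lemma~\ref{l.key} to
the system shifted by $\hat\sigma$ and take $x_0$ with $w(x_0)>1$. By~\eqref{eq.w} we
can choose steps $K_1,K_2,\dots$ one after another so that $w(K_i\cdots K_1x_0)>1$ for
all $i$. Concatenate them and undo the shift. We get a trajectory with
$|x(t_i)|>e^{\hat\sigma t_i}$ at the ends $t_i\to\infty$ of the steps. Thus
$\sigma\ge\hat\sigma$, and this trajectory does not tend to zero if $\sigma\ge0$.
If $\sigma<0$, all trajectories tend to zero by the definition of $\sigma$.
\end{proof}

\subsection{Extremal and invariant norms}

\begin{defi}
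A mixed system is \emph{non-defective} if there is $C>0$ such that
$|M|\le Ce^{\sigma t}$ for all $t\ge0$ and $M\in\cS_t$. It is \emph{irreducible} if
$\{0\}$ and $\re^d$ are the only subspaces invariant under $\cA\cup\cB$.
\end{defi}

As in~\cite{CGPS}, a nonnegative function of $t\in\cT$ along a trajectory is called
\emph{strictly decreasing} if it decreases strictly for as long as $x(t)\ne0$. In items
b) and c) below, $\sigma$ is understood to be finite; the degenerate case
$\sigma=-\infty$ is settled in Remark~\ref{r.inf}.

\begin{theorem}\label{th.main}
Let $(\cA,\balpha,\cB)$ be a mixed system with Lyapunov exponent $\sigma$.

\smallskip
\textbf{a)} Let $\lambda\in\re$. Then $\sigma<\lambda$ if and only if there are a norm
$\|\cdot\|$ and a number $\mu<\lambda$ such that
\begin{equation}\label{eq.mu}
\|Mx\|\le e^{\mu t}\|x\|,\qquad x\in\re^d,\ t\ge0,\ M\in\cS_t.
\end{equation}
Such a norm has the following two properties:
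\begin{itemize}
\item[\rm(i)] $\|e^{-\lambda t}x(t)\|$ is strictly decreasing along every trajectory;
\item[\rm(ii)] $\|A_j\|<e^{\alpha_j\lambda}$ for all $j$, and whenever $\|x\|=1$ and
$B\in\cB$, we have $\|x+\eps(B-\lambda I)x\|<1$ for all small $\eps>0$.
\end{itemize}
Conversely, $\sigma<\lambda$ holds if $\cB$ is compact and convex and some norm
satisfies {\rm(i)}, or if $\cB$ is compact and some norm satisfies {\rm(ii)}.

\smallskip
\textbf{b)} A non-defective system has an \textbf{extremal norm}, that is, a norm with
$\|x(t)\|\le e^{\sigma t}\|x(0)\|$, $t\in\cT$, for all trajectories.

\smallskip
\textbf{c)} An irreducible system has an extremal norm. If moreover $\cB$ is compact
and convex, then it has an \textbf{invariant norm}: an extremal norm such that every
$x_0\in\re^d$ is the initial point of a trajectory $\bar x$ with
$\|\bar x(t)\|=e^{\sigma t}\|x_0\|$ for all $t\in\cT$.
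\end{theorem}

\begin{proof}
We use the standard fact that $\cK$ is compact when $\cB$ is compact and convex; it is
proved in the appendix.

\smallskip
{\tt Step 1: the equivalence in a), properties (i) and (ii), and item b).}
If $\sigma<\lambda$, take $\mu\in(\sigma,\lambda)$. If the system is non-defective,
take $\mu=\sigma$. In both cases (in the first by Lemma~\ref{l.fen}) the quantity
\begin{equation}\label{eq.RS}
\|x\|=\sup_{t\ge0,\ M\in\cS_t}e^{-\mu t}|Mx|
\end{equation}
is finite. It is a norm because $\|x\|\ge|x|$, and it satisfies~\eqref{eq.mu} because
$\cS_t\cS_s\subset\cS_{t+s}$. Conversely, \eqref{eq.mu} gives $\sigma\le\mu$. This
proves b) and the equivalence in~a).

If \eqref{eq.mu} holds with $\mu<\lambda$, then $e^{-\mu t}\|x(t)\|$ is non-increasing
on $\cT$, which gives~(i). Property~(ii) follows from $A_j\in\cS_{\alpha_j}$ and
$e^{\eps B}\in\cS_\eps$, since for $\|x\|=1$
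\[
\|x+\eps(B-\lambda I)x\|=\|e^{\eps(B-\lambda I)}x\|+O(\eps^2)
\le1-(\lambda-\mu)\eps+O(\eps^2).
\]

{\tt Step 2: item c).}
After a shift, $\sigma=\hat\sigma=0$. Let $w$ be given by Lemma~\ref{l.key}.
By~\eqref{eq.w}, the subspace $\{w=0\}\ne\re^d$ is invariant under every $A_j$ and
every $e^{sB}$, $s\ge0$, $B\in\cB$. Differentiating at $s=0$, we see that it is
invariant under $\cB$. By irreducibility it is $\{0\}$. So $w$ is a norm, and it is
extremal by~\eqref{eq.w}.

If $\cB$ is compact and convex, the supremum in~\eqref{eq.w} is attained. Given $x_0$,
choose steps one after another with $w(K_i\cdots K_1x_0)=w(x_0)$, and let $\bar x$ be
the resulting trajectory. The function $w(\bar x(t))$ is non-increasing on $\cT$ and
equals $w(x_0)$ at arbitrarily large times. Hence it is constant.

\smallskip
{\tt Step 3: the last sentence of a).}
After a shift, $\lambda=0$. If (i) holds and $\cK$ is compact, then
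$q=\max\{\|Kx\|\mid K\in\cK,\ \|x\|=1\}<1$. A trajectory completes at least
$\lfloor t/h\rfloor$ steps by time $t$, so
$\|x(t)\|\le q^{\lfloor t/h\rfloor}\|x(0)\|$ and $\sigma<0$.

Now let (ii) hold with $\cB$ compact. The conditions $\|x+\eps Bx\|<1$ define
relatively open sets that cover the compact set $\{\|x\|=1\}\times\cB$. By convexity of
the norm, these sets grow as $\eps$ decreases. So there are $\eps>0$ and $q<1$ with
$\|I+\eps B\|\le q$ for all $B\in\cB$. If $\dot x=B(t)x$, then $y=e^{t/\eps}x$
satisfies $\|\dot y\|\le(q/\eps)\|y\|$, and Gronwall's inequality gives
$\|x(t)\|\le e^{-(1-q)t/\eps}\|x(0)\|$. Since also $\|A_j\|<1$ for the finitely many
$j$, inequality~\eqref{eq.mu} holds with some $\mu<0$.
\end{proof}

\begin{remark}\label{r.inf}
The value $\sigma=-\infty$ requires $\cB=\emptyset$. Read $e^{\sigma t}$ as $1$ for
$t=0$ and as $0$ for $t>0$. Then b) and c) hold with any norm, because their hypotheses
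force all $A_j$ to vanish. For b) this is the definition of non-defectiveness. For c),
item a) gives norms with $\|A_jx\|_k\le\|x\|_k/k$ for all $j$ and $k\ge1$. Normalize
them and pass to a limit as in Lemma~\ref{l.key}. The limit is a nonzero seminorm whose
kernel contains the range of every $A_j$. That kernel is invariant, so it is $\{0\}$.
\end{remark}

In \cite[Theorem~3.10]{CGPS} the implication from (i) to $\sigma<\lambda$ is stated for
every bounded $\cB$. The next two examples, both with $\lambda=0$, show that neither
closedness nor convexity can be dropped. We take $\cA=\emptyset$; adding the jump
$\frac12I$ would change nothing.

\begin{ex}\label{ex.1}
Let $d=1$ and let $\cB$ be the open interval $(-1,0)$. The absolute value satisfies
both (i) and~(ii). However, $e^{-\eps t}$ is a trajectory for every $\eps\in(0,1)$, so
$\sigma=0$.
\end{ex}

\begin{ex}\label{ex.2}
Let $\cB=\{B_+,B_-\}$, where
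\[
B_\pm=\begin{pmatrix}0&\pm1\\ \mp1&-1\end{pmatrix}.
\]
Along every trajectory, $\frac{d}{dt}|x|^2=-2x_2^2$. If $|x|$ is constant on an
interval, then $x_2=0$ there, and $\dot x_2=\mp x_1$ forces $x=0$. So the Euclidean norm
satisfies~(i). On the other hand, by the Lie product formula the matrices
$(e^{tB_+/2k}e^{tB_-/2k})^k\in\cS_t$ tend to $\operatorname{diag}(1,e^{-t})$ as
$k\to\infty$. Hence $\hat\sigma=0$, and $\sigma=0$ by Lemma~\ref{l.fen}. This effect of
fast switching is familiar for non-strict quadratic Lyapunov functions; see~\cite{BJ}.
\end{ex}

\section{Mixed systems on graphs}\label{s.graph}

We use the setting of \cite[Section~4]{CGPS}. Let $G$ be a finite, strongly connected,
directed multigraph. Each vertex $i$ carries a finite-dimensional Euclidean space $L_i$
and a bounded set $\cB_i$ of operators on it. Each edge from $i$ to $j$ carries an
operator $A:L_i\to L_j$ and a positive weight. A trajectory evolves in $L_i$ under
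$\cB_i$ and jumps along edges. A \emph{multinorm} is a choice of one norm on each $L_i$.

A family of subspaces $V_i\subset L_i$ is \emph{invariant} if $\cB_iV_i\subset V_i$ for
every vertex and $AV_i\subset V_j$ for every edge $A$ from $i$ to $j$. The system is
\emph{irreducible} if the only invariant families are $(\{0\})_i$ and $(L_i)_i$;
compare~\cite{CGP}.

\begin{theorem}\label{th.graph}
Lemma~\ref{l.fen} and Theorem~\ref{th.main} hold for mixed systems on graphs, with
multinorms in place of norms and with the hypotheses on $\cB$ imposed on each $\cB_i$.
\end{theorem}

\begin{proof}
Let $x$ range over the disjoint union $L$ of the spaces $L_i$. The elements of $\cS_t$
and $\cK$ are now operators $L_i\to L_j$. Products are formed only when they are
defined, and a supremum involving $Mx$ with $x\in L_i$ runs over the operators with
domain $L_i$. A seminorm on $L$ means a function whose restriction to each $L_i$ is a
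seminorm, and the unit sphere of $L$ is the finite union of the unit spheres.

With these conventions, $\cS_t\cS_s\subset\cS_{t+s}$, the bound $|M|\le e^{ct}$,
and~\eqref{eq.split} remain true. The set $\cK$ is a finite union of sets of the two
kinds treated in the appendix. The proofs of Section~\ref{s.mixed} use only these facts
and so apply as written. In Step~2, the subspaces $V_i=\{x\in L_i\mid w(x)=0\}$ form an
invariant family different from $(L_i)_i$, so they all vanish.
\end{proof}

\section{Switching systems with guaranteed dwell times}\label{s.dwell}

Consider modes $B_1,\dots,B_m$, $m\ge2$, where $B_k$ must stay active for a time at
least $\alpha_k>0$. In \cite[Section~5]{CGPS} this system is represented on the complete
directed graph without loops on $m$ vertices. One takes $L_k=\re^d$ and
$\cB_k=\{B_k\}$, and each edge entering $k$ carries $e^{\alpha_kB_k}$ with weight
$\alpha_k$. The following consequence of Theorem~\ref{th.graph} should be compared
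with~\cite{PK,W2}.

\begin{cor}
If $\{B_1,\dots,B_m\}$ is irreducible, then this system has an invariant multinorm.
\end{cor}

\begin{proof}
Each $\cB_k$ is compact and convex. If $(V_k)_k$ is an invariant family, then
$V_i\subset e^{-\alpha_kB_k}V_k=V_k$ for all $i\ne k$. So the $V_k$ all coincide with a
common invariant subspace of the modes, and the system on the graph is irreducible.
\end{proof}

\appendix
\section{Compactness of the set of steps}

\begin{lemma}
If $\cB$ is compact and convex, then $\cK$ is compact.
\end{lemma}

\begin{proof}
If $\cB=\emptyset$, then $\cK=\cA$. Otherwise, for measurable $B:[0,1]\to\cB$ let
$\Phi_B$ be the solution of $\Phi(s)=I+\int_0^sB(u)\Phi(u)\,du$. These functions $B$
form a bounded, closed, convex subset of $L^2$, so any sequence of them has a
subsequence $B_k$ converging weakly to some $B$ in that set. The $\Phi_{B_k}$ are
uniformly Lipschitz, so a further subsequence converges uniformly. The integral equation
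passes to the limit, which is therefore $\Phi_B$. Thus the set $\cF$ of all $\Phi_B$ is
compact in the uniform norm. Finally, $\cK$ is the union of the continuous images of
$\cF$ under $\Phi\mapsto\Phi(1)$ and of $\cF\times[0,1]$ under
$(\Phi,s)\mapsto A_j\Phi(s)$, $j=1,\dots,m$.
\end{proof}

\end{document}
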